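\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\spc}{\operatorname{Spin}^c}
\newcommand{\spint}{\mathfrak{t}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\hfhat}{\widehat{\mathit{HF}}}
\newcommand{\hfkhat}{\widehat{\mathit{HFK}}}

\title{A short proof that the 0-trace detects L-space knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baldwin and Sivek proved that an L-space knot is determined by the oriented diffeomorphism type of its $0$-trace. We give a short proof of this theorem. Their analysis of Nielsen--Thurston forms, with its separate arguments for torus knots and cables, is replaced by the fact that a compact $1$-manifold with two boundary points contains an arc joining them. Their study of iterated cobordism maps is replaced by a dimension count in a single exact triangle.
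\end{abstract}

\maketitle

\section{Introduction}

Attaching a $2$-handle to $B^4$ along a knot $K\subset S^3$, with framing $n$, produces a smooth oriented $4$-manifold $X_n(K)$ called the \emph{$n$-trace} of $K$. Its boundary is the Dehn surgery $S^3_n(K)$. Following \cite{bs-traces}, we say that $X_n(K)$ \emph{detects} $K$ if no other knot has the same $n$-trace up to orientation-preserving diffeomorphism.

Different knots can share a $0$-trace, a fact which Piccirillo exploited in her work on the Conway knot \cite{piccirillo}. On the other hand, some knots are already determined by their $0$-surgeries. These include the unknot and the genus-one fibered knots \cite{gabai}, an infinite family of other genus-one knots \cite{bs-zero}, and the untwisted Whitehead doubles \cite{merz-santoro}. Baldwin and Sivek showed that the $0$-trace detects a large class of knots of arbitrary genus, and the purpose of this paper is to give a simpler proof of their result.

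\begin{theorem}[{\cite[Theorem~1.2]{bs-traces}}] \label{thm:main}
Let $K\subset S^3$ be an L-space knot and let $J\subset S^3$ be any knot. If $X_0(J)\cong X_0(K)$, then $J=K$.
\end{theorem}

Recall that a rational homology sphere $Y$ is an \emph{L-space} when $\dim\hfhat(Y)=|H_1(Y;\Z)|$, and that $K$ is an \emph{L-space knot} when $S^3_r(K)$ is an L-space for some rational $r>0$.

As in \cite{bs-traces}, the proof has two parts. The first shows that the knot $J$ in Theorem~\ref{thm:main} is also an L-space knot. We need this only for $n=0$, but the argument is the same for every framing.

\begin{theorem} \label{thm:dimensions}
If $X_n(J)\cong X_n(K)$ for some $n\in\Z$, then
\[ \dim\hfhat(S^3_m(J))=\dim\hfhat(S^3_m(K)) \quad\text{for all } m\in\Z. \]
\end{theorem}

The second part involves no Floer homology. Say that a knot has \emph{fixed-point-free monodromy} if it is nontrivial and fibered, and its monodromy is freely isotopic to a diffeomorphism of the compact fiber with no fixed points. Every nontrivial L-space knot has this property, by a theorem of Ni \cite{ni-fixed} which we recall as Theorem~\ref{thm:ni}.

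\begin{theorem} \label{thm:zero-surgery}
Suppose that $J$ and $K$ both have fixed-point-free monodromy. If $S^3_0(J)\cong S^3_0(K)$, then $J=K$.
\end{theorem}

Here is the idea behind Theorem~\ref{thm:zero-surgery}. Capping off the two monodromies gives diffeomorphisms of a closed surface which have one fixed point each, and removing the orbits of these points from the mapping tori gives back the knot complements. Since the $0$-surgeries agree, the two diffeomorphisms are isotopic after a conjugation. The fixed points of a generic isotopy between them sweep out a compact $1$-manifold with exactly two boundary points, so these points are joined by an arc. Following the arc identifies the two knot complements.

\subsection{Comparison with earlier work}
The outline of the proof is due to Baldwin and Sivek. In particular, it was their idea to recover the knot from a distinguished fixed point of the capped-off monodromy and then apply the Gordon--Luecke theorem.

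Their version of Theorem~\ref{thm:zero-surgery} is \cite[Theorem~2.10]{bs-traces}. It concerns fibered knots of genus $g\geq1$ with $\dim\hfkhat(K,g-1)=1$, and these have fixed-point-free monodromy by Ni's theorem. They find the distinguished fixed point in the Nielsen--Thurston form of the capped-off monodromy. To do so they must control this form under capping off, using the veering property and bounds on fractional Dehn twist coefficients, and then invoke the uniqueness of pseudo-Anosov representatives. Torus knots and cables need separate arguments, based on Alexander polynomials, JSJ decompositions, and signatures. We avoid all of these steps because Lemma~\ref{lem:arc} applies to \emph{any} representative with a single nondegenerate fixed point. That lemma is a form of the classical homotopy invariance of Nielsen fixed point classes \cite[Chapter~I]{jiang}, and we prove it by the $1$-manifold argument familiar from degree theory \cite{milnor}.

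Most cases of Theorem~\ref{thm:dimensions} are contained in \cite[\S\S3--4]{bs-traces}, which builds on \cite{bs-fibered,hmp}, and Hom and Wan \cite{hom-wan} have since shown that the dimension of $\hfhat$ of any nonzero rational surgery is a trace invariant. The idea of reading off large surgeries from the $\spc$ components of the trace cobordism map comes from \cite{bs-fibered,bs-traces}. There the surgery coefficient is raised one step at a time, with the help of the blow-up formula, the adjunction inequality, and the mod $2$ grading. We raise it all at once, using Ozsv\'ath and Szab\'o's integer surgery triangle.

Both proofs rest on three deep results: the fiberedness of L-space knots, Ni's fixed point theorem, and the Gordon--Luecke theorem. The argument in \cite{bs-traces} uses the construction inside Ni's proof, whereas we use only his statement. We do not use any result of \cite{bs-traces}.

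\subsection{Conventions}
Floer homology is taken over $\F=\Z/2\Z$. The symbol $\cong$ between manifolds means that there is an orientation-preserving diffeomorphism, and $J=K$ means that $J$ and $K$ are isotopic as unoriented knots. A \emph{free} isotopy of a surface may move points of the boundary.

\subsection{Organization}
In \S\ref{sec:zero} we prove Theorem~\ref{thm:zero-surgery}. In \S\ref{sec:traces} we prove Theorem~\ref{thm:dimensions} and then deduce Theorem~\ref{thm:main}.

\section{Zero-surgeries and fixed points} \label{sec:zero}

Our goal in this section is Theorem~\ref{thm:zero-surgery}. We begin with a lemma about closed surfaces, and then apply it to capped-off monodromies.

\subsection{Diffeomorphisms with one fixed point}

Let $f$ be an orientation-preserving diffeomorphism of an oriented surface $S$, with mapping torus
\[ M(f)=\big(S\times[0,1]\big)\big/\big((x,1)\sim(f(x),0)\big). \]
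If $f(p)=p$, we write $M(f,p)$ for the complement in $M(f)$ of the circle coming from $\{p\}\times[0,1]$. The oriented diffeomorphism type of $M(f,p)$ does not change if we conjugate the pair $(f,p)$ by an orientation-preserving diffeomorphism. Nor does it change under an isotopy $(g_s)_{s\in[0,1]}$ through maps fixing $p$: taking the isotopy to be stationary near its ends, the map $(x,s)\mapsto(g_s^{-1}g_0(x),s)$ gives $M(g_0,p)\cong M(g_1,p)$.

A fixed point $p$ of $f$ is \emph{nondegenerate} if $1$ is not an eigenvalue of $df_p$. Equivalently, the map $x\mapsto(x,f(x))$ is transverse at $p$ to the diagonal of $S\times S$.

\begin{lemma} \label{lem:arc}
Let $f_0$ and $f_1$ be isotopic orientation-preserving diffeomorphisms of a closed oriented surface $S$. Suppose that each $f_i$ has exactly one fixed point $p_i$, and that this point is nondegenerate. Then $M(f_0,p_0)\cong M(f_1,p_1)$.
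\end{lemma}

\begin{proof}
Choose a smooth isotopy $(f_t)_{t\in[0,1]}$ from $f_0$ to $f_1$. The map
\[ S\times[0,1]\to S\times S,\qquad (x,t)\mapsto(x,f_t(x)) \]
has restriction to $S\times\{0,1\}$ transverse to the diagonal, by nondegeneracy. We may assume that it is transverse to the diagonal everywhere. Indeed, take vector fields $V_1,\dots,V_N$ which span every tangent space of $S$, and let $\psi_a$ be the time-one flow of $\sum a_iV_i$ for $a\in\R^N$. The map
\[ (x,t,a)\mapsto\big(x,\ \psi_{t(1-t)a}(f_t(x))\big) \]
is a submersion where $0<t<1$ and $a$ is small, so by Sard's theorem the isotopy $\psi_{t(1-t)a}\circ f_t$ has the desired property for almost every small $a$.

It follows that
\[ Z=\{(x,t)\in S\times[0,1] \mid f_t(x)=x\} \]
is a compact $1$-manifold, whose boundary consists of the two points $(p_0,0)$ and $(p_1,1)$. Some component of $Z$ is therefore an arc from the first point to the second. Parametrize it as $s\mapsto(c(s),\tau(s))$ for $s\in[0,1]$, so that
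\[ f_{\tau(s)}(c(s))=c(s) \]
for all $s$. The function $\tau$ need not be monotone.

By isotopy extension, there is an isotopy $(u_s)$ of $S$ with $u_0=\mathrm{id}$ and $u_s(p_0)=c(s)$. Every map in the family
\[ g_s=u_s^{-1}\circ f_{\tau(s)}\circ u_s \]
fixes $p_0$, and this family runs from $g_0=f_0$ to $g_1=u_1^{-1}f_1u_1$. Since $u_1$ preserves orientation and sends $p_0$ to $p_1$, we conclude that
\[ M(f_0,p_0)\cong M(u_1^{-1}f_1u_1,p_0)\cong M(f_1,p_1). \qedhere \]
\end{proof}

\subsection{Capping off}

An orientation of a fibered knot $K$ identifies its exterior with $M(h)$, where $h:\Sigma\to\Sigma$ is the monodromy, so that the projection to the circle has degree $1$ on the oriented meridian $\mu_K$. Reversing the orientation of $K$ reverses that of $\Sigma$ and inverts $h$. The property of having fixed-point-free monodromy is thus independent of this choice.

\begin{lemma} \label{lem:cap}
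Let $K$ be an oriented knot with fixed-point-free monodromy. Then there is an orientation-preserving diffeomorphism $f$ of a closed oriented surface $S$ of genus $g(K)$, with exactly one fixed point $p$, such that $p$ is nondegenerate and
\[ M(f)\cong S^3_0(K),\qquad M(f,p)\cong S^3\setminus K. \]
The projection $M(f)\to S^1$ has degree $1$ on $\mu_K$.
\end{lemma}

\begin{proof}
Let $\varphi:\Sigma\to\Sigma$ be a diffeomorphism without fixed points which is freely isotopic to the monodromy, so that $M(\varphi)$ is the exterior of $K$. After a $C^0$-small isotopy supported near $\partial\Sigma$, we may assume that $\varphi$ is the product of $\varphi|_{\partial\Sigma}$ with the identity on a collar. This creates no fixed points, because $\Sigma$ is compact.

Form $S=\Sigma\cup D$, where $D$ is the unit disk with polar coordinates $(r,\theta)$. The restriction of $\varphi$ to $\partial\Sigma=\partial D$ preserves orientation and has no fixed points. It therefore has the form $\theta\mapsto\theta+\alpha(\theta)$, where $\alpha$ is a $2\pi$-periodic function with $0<\alpha<2\pi$ and $\alpha'>-1$. Choose a smooth function $\beta:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$, and extend $\varphi$ over $D$ by
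\[ f(r,\theta)=\big(r,\ \theta+\beta(r)\alpha(\theta)+(1-\beta(r))\pi\big). \]
This is a diffeomorphism, since $1+\beta\alpha'>0$ and $f$ is rotation by $\pi$ near the center $p$. Each point other than $p$ is turned through an angle strictly between $0$ and $2\pi$. Hence $p$ is the only fixed point of $f$, and it is nondegenerate because $df_p=-\mathrm{id}$.

We obtain $M(f)$ from the exterior $M(\varphi)$ by gluing in the solid torus $M(f|_D)$. Its meridian $\partial D=\partial\Sigma$ is the Seifert longitude of $K$, so $M(f)\cong S^3_0(K)$, and the projection to $S^1$ extends that of the exterior. Removing the orbit of $p$ leaves the exterior with an open collar attached, which is $S^3\setminus K$.
\end{proof}

\subsection{Recovering the knot}

We will use two standard theorems. The Dehn--Nielsen--Baer theorem says that, for closed oriented surfaces of positive genus, every isomorphism of fundamental groups is induced up to conjugation by a diffeomorphism, which is unique up to isotopy \cite[Theorem~8.1]{farb-margalit}. The Gordon--Luecke theorem says that two knots in $S^3$ are isotopic if there is an orientation-preserving homeomorphism between their complements \cite{gordon-luecke}.

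\begin{proof}[Proof of Theorem~\ref{thm:zero-surgery}]
Let $\Psi:S^3_0(J)\to S^3_0(K)$ be an orientation-preserving diffeomorphism. Both manifolds have first homology $\Z$, generated by a meridian, so we can orient the knots so that $\Psi_*[\mu_J]=[\mu_K]$. Lemma~\ref{lem:cap} provides triples $(S_J,f_J,p_J)$ and $(S_K,f_K,p_K)$, and we regard $\Psi$ as a map $M(f_J)\to M(f_K)$.

We first recall why $f_J$ and $f_K$ are conjugate up to isotopy. By our choice of orientations, $\Psi_*$ commutes with the homomorphisms from $\pi_1(M(f_J))$ and $\pi_1(M(f_K))$ onto $\pi_1(S^1)$. It thus restricts to an isomorphism $\pi_1(S_J)\to\pi_1(S_K)$ of their kernels, which intertwines the outer automorphisms induced by $f_J$ and $f_K$. By the Dehn--Nielsen--Baer theorem, this isomorphism comes from a diffeomorphism
\[ v:S_J\to S_K \]
such that $vf_Jv^{-1}$ is isotopic to $f_K$.

The map $v$ preserves orientation. Indeed, $v$ and $\Psi|_{S_J}$ are homotopic as maps into the aspherical manifold $M(f_K)$. The fibers are Poincar\'e dual to the generators of $H^1$ determined by the projections to $S^1$, and $\Psi$ respects both these generators and the orientations. Hence $v_*[S_J]=\Psi_*[S_J]=[S_K]$ in $H_2(M(f_K))\cong\Z$, and so $v$ has degree $1$.

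We now apply Lemma~\ref{lem:arc} to $vf_Jv^{-1}$ and $f_K$ to get
\[ S^3\setminus J\cong M(f_J,p_J)\cong M\big(vf_Jv^{-1},v(p_J)\big)\cong M(f_K,p_K)\cong S^3\setminus K. \]
Then $J=K$ by the Gordon--Luecke theorem.
\end{proof}

\section{Traces and integer surgeries} \label{sec:traces}

In this section we prove Theorem~\ref{thm:dimensions}, and combine it with Theorem~\ref{thm:zero-surgery} to obtain Theorem~\ref{thm:main}.

\subsection{The integer surgery triangle}

Fix a knot $K$ and an integer $n$, and remove an open ball from the interior of $X_n(K)$ to obtain a cobordism $W$ from $S^3$ to $S^3_n(K)$. Each $\spint\in\spc(W)$ determines a map
\[ F_{W,\spint}:\F=\hfhat(S^3)\to\hfhat(S^3_n(K)). \]
Only finitely many of these maps are nonzero, and they are natural with respect to orientation-preserving diffeomorphisms of $W$ \cite{osz-triangles}; see also \cite{zemke}.

The group $H^2(W;\Z)\cong\Z$ acts freely and transitively on $\spc(W)$. For each $k\geq1$, the subgroup $kH^2(W;\Z)$ therefore has $k$ orbits $O_1,\dots,O_k$, and we define
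\[ \Phi_k:\F^k\to\hfhat(S^3_n(K)),\qquad \Phi_k(e_j)=\sum_{\spint\in O_j}F_{W,\spint}(1), \]
where $e_1,\dots,e_k$ is the standard basis.

\begin{theorem}[Ozsv\'ath--Szab\'o] \label{thm:triangle}
For all integers $n$ and $k\geq1$, there is an exact triangle
\[ \cdots\to\F^k\xrightarrow{\ \Phi_k\ }\hfhat(S^3_n(K))\to\hfhat(S^3_{n+k}(K))\to\F^k\to\cdots. \]
\end{theorem}

This is the triangle of \cite[Theorem~3.1]{osz-integer}. The case $n=0$, which is all that Theorem~\ref{thm:main} requires, goes back to \cite[Theorem~9.19]{osz-properties}. In \cite{osz-integer} the $k$ copies of the Floer homology of $S^3$ appear as one group with coefficients twisted by $\Z/k\Z$. The map out of this group counts triangles in a Heegaard triple for $W$, and the twisting sorts these triangles by their $\spc$ structures modulo $k$; see also \cite[\S5.2]{mark-tosun} for its description in terms of cobordism maps. The triangle is stated there for $\mathit{HF}^+$, and comes from a $U$-equivariant quasi-isomorphism with a mapping cone. Since $U$ is surjective on $\mathit{CF}^+$ with kernel $\widehat{\mathit{CF}}$, the five lemma gives the version above.

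\begin{proof}[Proof of Theorem~\ref{thm:dimensions}]
Exactness in Theorem~\ref{thm:triangle} says that
\begin{equation} \label{eq:count}
\dim\hfhat(S^3_{n+k}(K))=k+\dim\hfhat(\partial X_n(K))-2\rank\Phi_k
\end{equation}
for all $k\geq1$. The right side depends only on $k$ and the oriented diffeomorphism type of $X_n(K)$. Indeed, a diffeomorphism $X_n(J)\cong X_n(K)$ can be isotoped to match up the balls that we removed. It then identifies the cobordisms, their $\spc$ structures, and the actions of $H^2$, and hence identifies the maps $\Phi_k$ up to a reordering of the orbits.

This proves the theorem for $m>n$. The case $m=n$ follows by comparing boundaries. For $m<n$, we reverse orientations to get $X_{-n}(\overline J)\cong X_{-n}(\overline K)$, where the bars denote mirrors. We then apply the first case to the slope $-m>-n$, using the identity $S^3_{-m}(\overline K)\cong-S^3_m(K)$ and the fact that $\dim\hfhat$ does not depend on orientation.
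\end{proof}

\subsection{Zero-traces of L-space knots}

We need the following standard properties of an L-space knot $K$:
\begin{enumerate}
\item $S^3_m(K)$ is an L-space for all sufficiently large integers $m$ \cite[Proposition~9.6]{osz-rational}; \label{i:large}
\item $\dim\hfkhat(K,a)\leq1$ in every Alexander grading $a$ \cite[Theorem~1.2]{osz-lens}; \label{i:rank}
\item $K$ is fibered \cite{ghiggini,ni-fibered}. \label{i:fibered}
\end{enumerate}
We also need Ni's theorem, which extends an argument of Baldwin, Hu, and Sivek \cite{bhs}. Ghiggini and Spano \cite{ghiggini-spano} proved a closely related result.

\begin{theorem}[{\cite[Theorem~1.2]{ni-fixed}}] \label{thm:ni}
Let $K\subset S^3$ be a fibered knot of genus $g\geq1$, and let $r=\dim\hfkhat(K,g-1)$. Then the monodromy of $K$ is freely isotopic to a diffeomorphism with at most $r-1$ fixed points.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
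By \eqref{i:large}, there is an integer $m>0$ with $\dim\hfhat(S^3_m(K))=m$. Theorem~\ref{thm:dimensions} gives $\dim\hfhat(S^3_m(J))=m$, so $J$ is an L-space knot too. Both knots are then fibered by \eqref{i:fibered}.

Restricting the diffeomorphism of traces to the boundary gives $S^3_0(J)\cong S^3_0(K)$. The commutator subgroup of the fundamental group of this manifold is the fundamental group of the capped-off fiber of either knot, so $J$ and $K$ have the same genus. If this genus is zero, then both are the unknot. Otherwise both have fixed-point-free monodromy, by \eqref{i:rank} and Theorem~\ref{thm:ni}, and Theorem~\ref{thm:zero-surgery} says that $J=K$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:dimensions} also recovers \cite[Theorem~1.3]{bs-traces}, according to which a knot sharing any $n$-trace with an L-space knot is an L-space knot of the same genus. The two knots have the same integer L-space slopes, and these slopes determine the genus: they are the nonzero integers for the unknot, and the integers $m\geq2g-1$ for an L-space knot of genus $g\geq1$ \cite[Proposition~9.6]{osz-rational}.
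\end{remark}

\end{document}
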